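\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wa}{\widetilde{a}}

\title{Finite Covers of Tropical Configurations:\\ an Unconditional Lifting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every tropical configuration of points and hypersurfaces is the
tropicalization of an algebraic configuration whose incidence graph is a finite
cover of the given one. No genericity, stability or admissibility is assumed.
For points and lines in any characteristic, and for points and plane curves of
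prescribed degrees in residual characteristic zero, we determine the degree of
the cover that is needed. It is exactly $2^g$, for every connected incidence
graph with first Betti number $g$. For plane curves with two-dimensional Newton
polygons, a larger cover can be realized without coincidences or extra
incidences.
\end{abstract}

\noindent\emph{keywords:} Tropical geometry, incidence configurations, lifting
problem, graph covers, Ronkin function.

\section{Introduction}

Fix an algebraically closed field $\K$ with a nontrivial non-archimedean absolute
value, residual field $k$ and value group $\mathbb{T}=\log|\K^*|$, scaled so that
$\mathbb{Q}\subseteq\mathbb{T}$. For $n\geq2$ consider the tropicalization map
\[
T:(\K^*)^n\longrightarrow\mathbb{T}^n,\qquad
T(z_1,\ldots,z_n)=(\log|z_1|,\ldots,\log|z_n|).
\]
It takes a configuration of points and hypersurfaces to a tropical configuration
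that satisfies the same incidences. Not every tropical configuration arises in
this way. Richter-Gebert, Sturmfels and Theobald \cite{RGST} found tropical
points and lines that violate Pappus' theorem, and the lifting problem contains
the representability problem for matroids \cite{DSS}.

Tabera \cite{Tab} proposed to measure the gap between the two geometries through
the incidence graph $G$. He asked when the algebraic realization space $R_G$ maps
onto the tropical one $R_G^t$, and proved that it does if $G$ is acyclic. For
graphs with cycles, extending \cite{TabP}, he lifted the realizations that come
from an admissible construction, and those whose points are in generic position
on each curve. The theorems of Osserman and Payne \cite{OP} lift a realization
when the tropical incidence conditions meet in the expected dimension. Tropical
configurations have also been studied for their own sake \cite{BJLR,Tew}. All
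these lifting theorems restrict either the graph or the realization.

Here we restrict neither. Instead, we allow each tropical element to have several
lifts. If $q$ and $C$ are joined in $G$, each lift of $q$ has to lie on a lift of
$C$, through a bijection between the two sets of lifts. In other words, we
realize a finite unramified cover of $G$.

The main result, Theorem~\ref{main}, is that \emph{every tropical realization of
every incidence structure lifts to a finite cover}. One cover serves for all the
realizations of $G$ and all the fields $\K$. Thus the tropical prevariety $R_G^t$
is the diagonal section of the tropicalized realization space of that cover.

We then find the optimal degree. Let $G$ be connected with first Betti number
$g$, and suppose that it consists of points and lines, or that
$\operatorname{char}k=0$ and it consists of points and plane curves of prescribed
degrees. Then \emph{every tropical realization of $G$ lifts to a cover of degree
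$2^g$, and some tropical realization of $G$ lifts to no cover of smaller degree}
(Corollary~\ref{exact}). This answers Tabera's question for these structures in
quantitative form. In particular, $T(R_G)=R_G^t$ holds only for trees.

The proof rests on a property of a single hypersurface. We construct a lift of it
on which every tropical point, read as a vector of monomials, is the geometric
mean of finitely many algebraic points. The lift is defined by prescribing the
coefficients of its Ronkin function. These coefficients come from Passare and
Rullg{\aa}rd \cite{PR}, and their formal counterpart is the normalization
condition of Gross and Siebert \cite{GS}, see also \cite{RS}. Translates of the
lifts are then assembled by the Minkowski sum device that is familiar from unit
distance graphs \cite{HP}. Covers of incidence graphs are also a known tool for
symmetric configurations \cite{BP}. For a single cycle, the obstruction behind
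our lower bound is akin to Speyer's well-spacedness condition \cite{Spe}.

We use the following notation. An element of absolute value $1$ is a
\emph{unit}, and $U=T^{-1}(0)$. A tropical polynomial of \emph{support}
$I\subset\Z^n$, $2\leq|I|<\infty$, is $f(w)=\max_{i\in I}(a_i+i\cdot w)$ with
$a_i\in\mathbb{T}$. Let $J(w)$ be the set of indices that attain the maximum at
$w$. The hypersurface of $f$ is $\mathcal{T}(f)=\{w:|J(w)|\geq2\}$. An index
$\alpha$ is \emph{essential} if the open set
$\Omega_\alpha=\{w:J(w)=\{\alpha\}\}$ is not empty. The support is \emph{full} if
it contains all the lattice points of its convex hull $\Delta$. A plane curve
\emph{of degree $d$} has the full support of the triangle $(0,0),(d,0),(0,d)$. We
call $f$ \emph{smooth} if each $J(w)$ is the vertex set of a unimodular simplex.
Lines and hyperplanes are always smooth.

A Laurent polynomial $\wf=\sum_{i\in I}\wa_iz^i$ over $\K$ is a \emph{lift} of
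$f$ if $\max_i(\log|\wa_i|+i\cdot w)=f(w)$ for all $w$. It then has Newton
polytope $\Delta$, and its zero set tropicalizes to $\mathcal{T}(f)$ with the
correct weights. The lift is \emph{coefficientwise} if $\log|\wa_i|=a_i$ for all
$i$. If $f$ is smooth, all the indices are essential and every lift is
coefficientwise.

\begin{thm}[Known results]\label{known}\mbox{}
\begin{enumerate}
\item \cite{Rob} Two algebraically closed, nontrivially valued fields with the
same characteristic and the same residual characteristic satisfy the same first
order sentences.
\item \cite[Theorem 1.1]{OP} If $w\in\mathbb{T}^2$ is an isolated point of the
intersection of the tropicalizations of two plane curves, then the curves meet in
$T^{-1}(w)$.
\item \cite{Pay,OP} If $Y$ is an irreducible closed subvariety of a torus, then
every nonempty fiber of $T|_Y$ is Zariski dense in $Y$.
\end{enumerate}
\end{thm}

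For a fixed graph and a fixed cover, each of our lifting statements is a first
order sentence. By the first item, \emph{we may and do assume in the proofs that
$\K$ is complete and $\mathbb{T}=\R$}. The group of units is divisible, so there
is a homomorphism $\R\to\K^*$, $\gamma\mapsto\tau^\gamma$, with
$\log|\tau^\gamma|=\gamma$. We fix one and write
$\tau^w=(\tau^{w_1},\ldots,\tau^{w_n})$.

Section~\ref{sec:covers} defines lifts to covers, reduces their existence to a
problem on one hypersurface and solves that problem. Section~\ref{sec:main}
contains the lifting theorem and the matching lower bound.
Section~\ref{sec:faithful} removes the degeneracies from the lifts and closes
with examples.

\section{The Notion of Lift to a Cover}\label{sec:covers}

We follow the conventions of \cite{Tab}, in any dimension. Connected components
can be lifted separately, so we consider connected graphs only.

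\begin{defn}
An \emph{incidence structure} is a finite connected bipartite simple graph
$G=(V,E)$ with $E\neq\emptyset$. Its vertices are \emph{points} $q$ and
\emph{hypersurfaces} $C$, and each $C$ carries a support $I_C$. Its \emph{genus}
is $g=|E|-|V|+1$. A \emph{tropical realization} $p$ consists of points
$w_q\in\mathbb{T}^n$ and tropical polynomials $f_C$ of support $I_C$ such that
$w_q\in\mathcal{T}(f_C)$ for every edge $(q,C)$.
\end{defn}

\begin{defn}
A \emph{cover} of $G$ is a finite nonempty graph $G'$ with a graph morphism
$\pi:G'\to G$ that is bijective on the edges at each vertex. Its \emph{degree} is
the common size of the fibers. A \emph{lift of $p$ to $G'$} assigns a point of
$T^{-1}(w_q)$ to each vertex above $q$, and a lift of $f_C$ to each vertex above
$C$, so that for each edge of $G'$ the polynomial vanishes at the point.
\end{defn}

The covers that we need are the homology covers. Let $N\geq2$ and fix
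$v_0\in V$. Define the linear map $\partial:(\Z/N)^E\to(\Z/N)^V$ by
$\partial e=q-C$ for $e=(q,C)$. Let $G[N]$ be the graph with vertex set
\[
\{(v,\sigma)\in V\times(\Z/N)^E:\ \partial\sigma=v-v_0\},
\]
in which $(C,\sigma)$ is joined to $(q,\sigma+e)$ for each edge $e=(q,C)$. It is
a cover of $G$ of degree $|\ker\partial|=N^g$.

\begin{defn}
A \emph{balanced $N$-tuple} of $\wf$ at $w$ is a tuple
$(u_1,\ldots,u_N)\in U^N$ such that
\[
\wf(\tau^wu_j)=0\quad(1\leq j\leq N),\qquad u_1u_2\cdots u_N=1 .
\]
\end{defn}

Repeating a balanced $N$-tuple gives balanced tuples of all the lengths divisible
by $N$. The next Proposition is the only step of the existence proof that uses
the graph.

\begin{prop}\label{glue}
Let $p$ be a tropical realization of $G$ and let $\wf_C$ be a lift of $f_C$ for
each $C$. Suppose that for each edge $e=(q,C)$ there is a balanced $N$-tuple
$(u_{e,1},\ldots,u_{e,N})$ of $\wf_C$ at $w_q$. Then $p$ lifts to $G[N]$.
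\end{prop}
\begin{proof}
Since the tuples are balanced, $s_e(j)=u_{e,1}\cdots u_{e,j}$ is well defined for
$j\in\Z/N$. Put $s(\sigma)=\prod_{e\in E}s_e(\sigma_e)\in U$ and assign
\begin{equation}\label{assign}
(q,\sigma)\mapsto\tau^{w_q}s(\sigma),\qquad
(C,\sigma)\mapsto\wf_C\big(z/s(\sigma)\big).
\end{equation}
These elements tropicalize correctly. The torus is commutative, so
$s(\sigma+e)/s(\sigma)=u_{e,\sigma_e+1}$. Hence the polynomial of $(C,\sigma)$
takes the value $\wf_C(\tau^{w_q}u_{e,\sigma_e+1})=0$ at the point of
$(q,\sigma+e)$.
\end{proof}

\begin{exmp}
Lift a tropical line with the coefficients $\tau^{a_i}$, and let $w$ be a point
of the line. Up to a scalar and a permutation of the homogeneous coordinates,
$\wf(\tau^wz)=1+y+\epsilon x$ with $|\epsilon|\leq1$. The roots $\xi,\xi^{-1}$ of
$X^2+\epsilon X+1$ are units, so $(\xi,\xi^2)$ and $(\xi^{-1},\xi^{-2})$ form a
balanced pair.

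This naive lift fails in higher degree. Suppose that
$\wf(\tau^wz)=1+y+\epsilon y^2+\epsilon'x$ with $|\epsilon'|<|\epsilon|<1$. Every
root in $U$ has $y=-(1+\epsilon+\cdots)$, where the omitted terms are smaller
than $\epsilon$. If $\operatorname{char}k=0$, no product of such numbers is $1$.
\end{exmp}

So the coefficients have to be corrected, and one correction has to work at all
the points of the hypersurface simultaneously.

\subsection{The Normalized Lift of a Hypersurface}

Let $\wf$ be a coefficientwise lift of $f$ and let $\alpha$ be essential. By
induction on the degree, there are integers $b_\nu$ such that
\[
1+\sum_{i\neq\alpha}Z_i=\prod_{\nu\neq0}(1-Z^\nu)^{b_\nu}
\]
as formal power series, where $\nu$ ranges over
$\mathbb{N}^{I\setminus\{\alpha\}}$. Put
\[
d(\nu)=\sum_i\nu_i(i-\alpha),\qquad
\kappa_\nu=\prod_i(\wa_i/\wa_\alpha)^{\nu_i}.
\]
For $w\in\Omega_\alpha$ there is a $\theta<1$, depending only on $f$ and $w$,
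such that $|\kappa_\nu z^{d(\nu)}|\leq\theta^{\sum\nu_i}$ on $T^{-1}(w)$.
Therefore
\begin{equation}\label{product}
\wf=\wa_\alpha z^\alpha\prod_{\nu\neq0}\big(1-\kappa_\nu z^{d(\nu)}\big)^{b_\nu}
\end{equation}
in the Banach algebra of Laurent series that converge on $T^{-1}(w)$. We collect
the constant factors:
\[
\Phi_\alpha(\wf)=\wa_\alpha\prod_{d(\nu)=0}(1-\kappa_\nu)^{b_\nu}.
\]
If $\operatorname{char}k=0$, the last product is the exponential of the constant
term of $\log(\wf/\wa_\alpha z^\alpha)$, as in \cite{PR,GS}. The product itself
makes sense in every characteristic.

\begin{defn}
Let $\zeta=(\zeta_i)_{i\in I}$ be units. A coefficientwise lift $\wf$ is
\emph{$\zeta$-normalized} if $\Phi_\alpha(\wf)=\zeta_\alpha\tau^{a_\alpha}$ for
the essential indices and $\wa_i=\zeta_i\tau^{a_i}$ for the others. It is
\emph{normalized} if this holds with all $\zeta_i=1$.
\end{defn}

\begin{lem}\label{normal}
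Every $f$ has a $\zeta$-normalized lift. For this lift, $\wa_i\tau^{-a_i}$ and
$\zeta_i$ have the same residue for every $i$.
\end{lem}
\begin{proof}
Choose a point in each nonempty $\Omega_\alpha$, and one $\theta<1$ that works
for all of them. For essential $\alpha$ write
$\wa_\alpha=c_\alpha\zeta_\alpha\tau^{a_\alpha}$, with $c$ in the complete space
$B=\{c:|c_\alpha-1|\leq\theta\text{ for all }\alpha\}$. We have to solve
\[
c_\alpha=\prod_{d(\nu)=0}\big(1-\kappa_\nu(c)\big)^{-b_\nu}
\qquad\text{for all essential }\alpha .
\]
Each $\kappa_\nu(c)$ that occurs is a Laurent monomial in $c$ times a constant of
absolute value at most $\theta$. By the ultrametric inequality, the right hand
sides define a $\theta$-Lipschitz map from $B$ to $B$ in the maximum norm. This
map has a fixed point.
\end{proof}

\begin{prop}\label{tuples}
Let $\wf$ be $\zeta$-normalized, with $\zeta_i^r=1$ for all $i$, and let
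$w\in\mathcal{T}(f)$. Let $\lambda\in\Z^n$ be a primitive vector such that
$i\mapsto\lambda\cdot i$ has a unique minimizer $\alpha$ and a unique maximizer
$\beta$ on $J(w)$. Put $m=\lambda\cdot(\beta-\alpha)$. Then $\wf$ has a balanced
$2mr$-tuple at $w$.
\end{prop}
\begin{proof}
Normalization is preserved by the substitution $z\mapsto\tau^wz$, by
multiplication by $\tau^\gamma$ and by the action of $GL_n(\Z)$. So we assume
that $w=0$, $f(0)=0$ and $\lambda=(0,\ldots,0,1)$. Write $z=(x,y)$ and
$i=(i',i_n)$, where $y$ is the last coordinate. For all small $\epsilon>0$ we
have $-\epsilon\lambda\in\Omega_\alpha$ and $\epsilon\lambda\in\Omega_\beta$.

We first compute the product of the unit roots of $F(y)=\wf(x,y)$, for a fixed
vector of units $x$. Consider the factorizations, on a circle
$|y|=\text{constant}$, of the form $Ay^lP_+P_-$, where $A\in\K^*$ and $P_+-1$,
$P_--1$ have norm less than $1$ and involve only positive, respectively negative,
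powers of $y$. A series has at most one such factorization. Indeed, $l$ is the
exponent of its dominant term, and $AP_+P_-=A'P'_+P'_-$ implies that
$AP_+/P'_+=A'P'_-/P_-$ is a power series both in $y$ and in $1/y$, hence a
constant.

Let $\eta$ range over the nonzero roots of $F$, with multiplicity, and let $m'$
of them be units. For suitable $A$ and $l$,
\begin{align*}
F&=Ay^l\prod_{|\eta|<1}(1-\eta/y)\prod_{|\eta|\geq1}(1-y/\eta)\\
 &=\Big(A\prod_{|\eta|=1}(-\eta)^{-1}\Big)\,y^{l+m'}
   \prod_{|\eta|\leq1}(1-\eta/y)\prod_{|\eta|>1}(1-y/\eta).
\end{align*}
For small $\epsilon$, these are the factorizations on the circles
$\log|y|=-\epsilon$ and $\log|y|=\epsilon$. Formula \eqref{product}, for $\alpha$
and for $\beta$, also gives such factorizations if we group the factors by the
sign of $d(\nu)_n$. Comparing them, we find $m'=\beta_n-\alpha_n=m$ and
\[
\prod_{|\eta|=1}\eta=(-1)^m\frac{A_\alpha(x)}{A_\beta(x)},\qquad
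A_\alpha(x)=\Phi_\alpha(\wf)\,x^{\alpha'}
\prod_{\substack{d(\nu)_n=0\\ d(\nu)\neq0}}
\big(1-\kappa_\nu x^{d(\nu)'}\big)^{b_\nu},
\]
with $A_\beta$ defined in the same way. By the normalization, this reads
\begin{equation}\label{norm}
\prod_{|\eta|=1}\eta=(-1)^m\,\frac{\zeta_\alpha}{\zeta_\beta}\,x^{\alpha'-\beta'}
\prod_j(1-\mu_jx^{d_j})^{n_j},
\end{equation}
where $n_j\in\Z$, $|\mu_j|<1$ and $\mu_j\to0$. These data do not depend on $x$,
and \emph{no exponent $d_j\in\Z^{n-1}$ is zero}.

Now take the $m$ points $(x,\eta)$ together with the $m$ points obtained in the
same way from $x^{-1}$. By \eqref{norm}, the product of these $2m$ roots of $\wf$
is
\[
\big(1,\ldots,1,\ (\zeta_\alpha/\zeta_\beta)^2P(x)P(x^{-1})\big),\qquad
P(x)=\prod_j(1-\mu_jx^{\pm d_j})^{n_j},
\]
where each sign is chosen so that $\pm d_j$ is lexicographically positive.
Consider
\[
H(x)=P(x)-P(x^{-1})^{-1}=\big(P(x)-1\big)+\frac{P(x^{-1})-1}{P(x^{-1})}.
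\]
The first summand has only positive exponents, the second has only negative
exponents, and they have the same Gauss norm. So either $H=0$ or the norm of $H$
is attained by at least two monomials. In both cases $H$ vanishes at a vector of
units. To see this in the second case, pick a variable in which those two
monomials differ, give the other variables unit values with generic residues, and
use the Newton polygon.

For such an $x$, the product of the $2m$ roots is
$(1,\ldots,1,(\zeta_\alpha/\zeta_\beta)^2)$. Repeating them $r$ times gives a
balanced tuple.
\end{proof}

\begin{prop}\label{smooth}
If $f$ is smooth, a normalized lift of $f$ has a balanced pair at every
$w\in\mathcal{T}(f)$.
\end{prop}
\begin{proof}
After the same reductions and a division by a monomial, $w=0$ and $\wf$ reduces
to $1+z_1+\cdots+z_l$ for some $l\geq1$. If $l=1$, apply
Proposition~\ref{tuples} with $m=r=1$.

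If $l\geq2$, fix units $z_3,\ldots,z_n$ such that $1+z_3+\cdots+z_l$ and
$1+z_3^{-1}+\cdots+z_l^{-1}$ are units. As polynomials in $z_1,z_2$, the
reductions of $\wf(z)$ and $\wf(z^{-1})$ are $\gamma+z_1+z_2$ and
$\gamma'+z_1^{-1}+z_2^{-1}$, with $\gamma\gamma'\neq0$. Near the origin, their
tropical curves are the standard tropical line and its negative, which meet only
at the origin. By Theorem~\ref{known}(2), there is a $u\in U$ with
$\wf(u)=\wf(u^{-1})=0$.
\end{proof}

\subsection{Amoebas Containing a Tropical Hypersurface}

In residual characteristic zero, balanced pairs exist on singular hypersurfaces
too. They will be pairs of complex conjugate roots.

For a nonzero complex polynomial $F=\sum_{i\in I}c_iz^i$, put
$\ell_F(w)=\max_i(\log|c_i|+i\cdot w)$. Let $S_w$ be the compact torus given by
$|z_j|=\exp(w_j)$. The \emph{amoeba} $\mathcal{A}_F$ is the set of $w$ such that
$F$ has a zero on $S_w$. The \emph{Ronkin function} $\mathcal{R}_F(w)$ is the
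mean of $\log|F|$ on $S_w$. We use the following facts.

\begin{itemize}
\item \cite{FPT,PR} For $w\notin\mathcal{A}_F$, the winding numbers of $F$ along
the coordinate circles of $S_w$ form a lattice point $\alpha$ of the Newton
polytope. The set $O_\alpha$ of the points with a given $\alpha$ is open and
convex. The function $\mathcal{R}_F$ is convex, and it is affine with gradient
$\alpha$ on $O_\alpha$. If $\alpha$ is a vertex of the Newton polytope, then
$O_\alpha\neq\emptyset$ and $\mathcal{R}_F(w)=\log|c_\alpha|+\alpha\cdot w$
there.
\item \cite{Boyd} The logarithmic Mahler measure $\mathcal{R}_F(0)$ is a finite
and continuous function of $c\neq0$.
\end{itemize}

The difference $\mathcal{R}_F(w)-\ell_F(w)$ is the logarithmic Mahler measure of
the polynomial with coefficients $c_i\exp(i\cdot w-\ell_F(w))$. This vector lies
on the unit sphere of the maximum norm. Hence $|\mathcal{R}_F-\ell_F|\leq M_0$,
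for a constant $M_0$ that depends only on $I$.

The next Proposition is in the spirit of the constructions of amoebas with
prescribed data by Rullg{\aa}rd \cite{Rul} and by Kenyon and Okounkov \cite{KO}.
We need real coefficients and a uniform bound, so we give a proof.

\begin{prop}\label{amoeba}
For each full support $I$ there is a constant $M$ with the following property.
For every tropical polynomial $f$ of support $I$ there is a real polynomial
$F=\sum_{i\in I}c_iz^i$ such that $\mathcal{T}(f)\subseteq\mathcal{A}_F$ and
$|\ell_F-f|\leq M$ on $\R^n$.
\end{prop}
\begin{proof}
Replace each $a_i$ by $\min_w(f(w)-i\cdot w)$. This changes neither the function
$f$ nor its corner locus $\mathcal{T}(f)$, and now every index attains the
maximum somewhere. Put
\[
\mu=\log(4|I|),\qquad Q=1+\max_{i\in I}\|i\|^2,\qquad
L_i=\exp\big(a_i+\mu(Q-\|i\|^2)\big).
\]
Let $I_0\subset I$ be the set of indices that are not vertices of $\Delta$. Let
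$B$ be the box of the vectors $c\in\R^I$ with $|c_i|\leq L_i$ for $i\in I_0$ and
$c_i=\exp(a_i)$ for $i\notin I_0$. For $\alpha\in I$ define on $B$ the function
\[
\rho_\alpha(c)=\inf_w\big(\mathcal{R}_F(w)-\alpha\cdot w\big).
\]
It is finite, because $\mathcal{R}_F\geq\ell_F-M_0$. The coefficients at the
vertices are fixed and nonzero, so the numbers $\exp(i\cdot w-\ell_F(w))$ are
bounded uniformly in $c$ and $w$. The Mahler measure is uniformly continuous on
the unit sphere. Hence $\mathcal{R}_F(w)$ is continuous in $c$, uniformly in $w$,
and $\rho_\alpha$ is continuous. By convexity,
$\mathcal{R}_F(w)=\rho_\alpha+\alpha\cdot w$ on $O_\alpha$. In particular,
$\rho_\alpha=a_\alpha$ for $\alpha\notin I_0$.

If $O_\alpha\neq\emptyset$, then $F$ has a constant sign on the connected set
$\exp(O_\alpha)\subset\R_{>0}^n$. For $\alpha\in I_0$ define
\begin{align*}
W_\alpha^+&=\{c:\rho_\alpha>a_\alpha,\ O_\alpha\neq\emptyset,\
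\text{the sign is }+\},\\
W_\alpha^-&=\{c:\rho_\alpha>a_\alpha,\ O_\alpha\neq\emptyset,\
\text{the sign is }-\}\cup\{c:\rho_\alpha<a_\alpha\}.
\end{align*}
These sets are disjoint. They are open in $B$, since nonvanishing on a fixed
$S_w$, the winding numbers and the sign persist under small changes of $c$.

We claim that $W_\alpha^\pm$ contains the face $c_\alpha=\pm L_\alpha$. Take a
point $w_0$ where $\alpha$ attains the maximum in $f$, and put
$w=w_0+2\mu\alpha$. For $i\neq\alpha$,
\[
(\log L_i+i\cdot w)-(\log L_\alpha+\alpha\cdot w)
\leq-\mu\|i-\alpha\|^2\leq-\mu .
\]
On that face, therefore, $|F/(c_\alpha z^\alpha)-1|\leq1/4$ on $S_w$. So
$w\in O_\alpha$, the sign is that of $c_\alpha$, and
$\rho_\alpha\geq\log L_\alpha+\log(3/4)>a_\alpha$. This proves the claim.

Apply the Poincar\'e--Miranda theorem to the functions
\[
\operatorname{dist}(c,B\setminus W_\alpha^+)-
\operatorname{dist}(c,B\setminus W_\alpha^-),\qquad\alpha\in I_0 .
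\]
It gives a common zero $c$, which lies in none of the sets $W_\alpha^\pm$. For
this $c$ and every $\alpha\in I$ we have $\rho_\alpha\geq a_\alpha$, with
equality if $O_\alpha\neq\emptyset$. Thus $\mathcal{R}_F\geq f$, and
$f-M_0\leq\ell_F\leq f+\mu Q$.

Finally, let $w\notin\mathcal{A}_F$. As $I$ is full, $w\in O_\alpha$ for some
$\alpha\in I$. On the open set $O_\alpha$ we have
$a_\alpha+\alpha\cdot w=\mathcal{R}_F(w)\geq f(w)$. So $f$ is affine there and
$w\notin\mathcal{T}(f)$.
\end{proof}

\begin{cor}\label{real}
Let $\K=\mathbb{C}((t^{\R}))$ be the field of Hahn series, with
$\tau^\gamma=t^{-\gamma}$. Every $f$ of full support has a lift with a balanced
pair at every $w\in\mathcal{T}(f)$.
\end{cor}
\begin{proof}
Take an integer $M'\geq\exp(M)$. In multiplicative form,
Proposition~\ref{amoeba} says the following. For all positive $A_i$ there are
$c_i$ such that, for every positive vector $r$,
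\begin{itemize}
\item the quotient $\max_i(|c_i|r^i)/\max_i(A_ir^i)$ lies between $1/M'$ and
$M'$;
\item if $\max_i(A_ir^i)$ is attained twice, then $F(ru)=0$ for some $u$ with
$u_j\overline{u}_j=1$ for all $j$.
\end{itemize}
This is a first order sentence about ordered fields. By Tarski's principle it
holds in the real closed field $\R((t^{\R}))$, whose algebraic closure is $\K$.
Take $A_i=\tau^{a_i}$ and $r=\tau^w$. The first item says that $F$ is a lift of
$f$. In the second item $u\in U$, and conjugation gives $F(\tau^wu^{-1})=0$.
\end{proof}

\section{Lift of an Arbitrary Configuration}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be an incidence structure of points and hypersurfaces in dimension
$n\geq2$.
\begin{enumerate}
\item There is an integer $N$, depending only on the set of supports, such that
every tropical realization of $G$ lifts coefficientwise to $G[N]$, over every
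field $\K$.
\item Every tropical realization with smooth hypersurfaces lifts coefficientwise
to $G[2]$, over every field $\K$.
\item If the supports are full and $\operatorname{char}k=0$, every tropical
realization lifts to $G[2]$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first item, choose a primitive $\lambda$ such that
$i\mapsto\lambda\cdot i$ is injective on each support. Let $N$ be twice the least
common multiple of the numbers $\lambda\cdot(i-j)$, where $i\neq j$ lie in a
common support. By Lemma~\ref{normal} and Proposition~\ref{tuples}, each $f_C$
has a normalized lift, and this lift has balanced $N$-tuples at all the points of
$\mathcal{T}(f_C)$. Now apply Proposition~\ref{glue}. The other two items follow
in the same way from Proposition~\ref{smooth} and Corollary~\ref{real}. In each
case, Theorem~\ref{known}(1) carries the conclusion to the given field.
\end{proof}

Conversely, an algebraic realization of a cover whose tropicalization is constant
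on the fibers of $\pi$ defines a tropical realization of $G$. So the first item
gives the exact description
\[
R_G^t=\{\,p:\ p\circ\pi\in T(R_{G[N]})\,\}.
\]
For a tree, $G[N]=G$ and we recover the theorem of \cite[Section 2]{Tab}.

\subsection{Impossibility of Smaller Covers}

The degree $2^g$ might look like an artifact of the product in
Proposition~\ref{glue}. In fact it is forced, whatever the shape of the graph.

\begin{thm}\label{lower}
Let $G$ be an incidence structure of genus $g$ in the plane. Suppose that the
supports are full, and that the Newton polygons are two-dimensional and have
edges with a common outer normal. Then $G$ has a tropical realization by smooth
curves that lifts to no cover of degree less than $2^g$, over any field $\K$.
\end{thm}
\begin{proof}
Order the vertices $v_1,\ldots,v_r$ so that each one after the first is adjacent
to an earlier one. Put $h(v_j)=2^j-2^{r+1}<0$, and give the edge $(q,C)$ the
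weight $h(q)+h(C)$.

After a change of coordinates and translations of the supports, each Newton
polygon lies in $i_1\geq0$ and has an edge on $i_1=0$. For each $C$ take a
regular unimodular triangulation of its polygon, and a triangle with a side on
that edge. We may assume that its vertices are $(0,0)$, $(0,1)$ and a point with
$i_1=1$. The triangulation is induced by rational coefficients $a_i\leq0$ that
vanish exactly at these three indices. Define
\[
f_C(w)=\max_i\big(a_i+i_1h(C)+i\cdot w\big),\qquad w_q=(h(q),0).
\]
Every $w_q$ lies on every $\mathcal{T}(f_C)$, so this is a tropical realization.

Let $\wf=\sum_{j\geq0}x^jF_j(y)$ be any lift of $f_C$. It is coefficientwise. The
reduction of $F_0$ is a linear binomial, so $F_0$ has exactly one unit root $b$,
and $|F_0(y)|=|y-b|$ for every unit $y$. If $T(x,y)=w_q$ and $j\geq1$, then
$\log|x^jF_j(y)|\leq j(h(q)+h(C))$, with equality for $j=1$. Hence $\wf(x,y)=0$
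implies
\[
\log|y-b|=h(q)+h(C).
\]
Suppose that the realization lifts to a cover $\pi:G'\to G$. Let $\varphi$ send
each point of $G'$ to its coordinate $y$ and each curve to its root $b$. We have
shown that
\begin{equation}\label{ultra}
\log|\varphi(v)-\varphi(v')|=\text{weight of }\pi(e')
\quad\text{for each edge }e'=\{v,v'\}\text{ of }G'.
\end{equation}

The weights are distinct. List the edges $e_1,e_2,\ldots$ of $G$ by increasing
weight, and let $G_l$ be the subgraph formed by the first $l$ of them. The edges
among $v_1,\ldots,v_{j-1}$ precede all the edges at $v_j$, so every $G_l$ is
connected. Let $d_l$ be the least degree over $G_l$ of a component of
$\pi^{-1}(G_l)$. Clearly $d_l\geq d_{l-1}$.

For exactly $g$ values of $l$, both ends of $e_l$ lie in $G_{l-1}$. For such an
$l$, the ends of an edge above $e_l$ lie in different components of
$\pi^{-1}(G_{l-1})$. Otherwise they would be joined by a path of edges of smaller
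weight, which contradicts \eqref{ultra} and the ultrametric inequality. Every
component of $\pi^{-1}(G_l)$ contains an edge above $e_l$, so $d_l\geq2d_{l-1}$.
It follows that $\pi$ has degree at least $2^g$.
\end{proof}

\begin{defn}
The \emph{lifting degree} of $G$ is the least $d$ such that every tropical
realization of $G$ lifts to some cover of degree at most $d$.
\end{defn}

Plane curves of prescribed degrees satisfy the hypothesis of
Theorem~\ref{lower}. Together with Theorem~\ref{main}, this gives the following.

\begin{cor}\label{exact}
Let $G$ be an incidence structure of genus $g$, made of points and plane curves
of prescribed degrees. If all the curves are lines, or if
$\operatorname{char}k=0$, then the lifting degree of $G$ is exactly $2^g$. In
every characteristic, $T(R_G)=R_G^t$ if and only if $G$ is a tree.
\end{cor}

For curves that are not smooth in positive residual characteristic, and for
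supports that are not full, we have only the upper bound $N^g$. We do not know
whether $2^g$ suffices in those cases. Our results also do not decide whether one
given realization lifts to $G$ itself.

\section{Faithful Lifts}\label{sec:faithful}

As in \cite{Tab}, we have so far allowed different vertices to receive the same
point or the same curve. The existence of lifts does not depend on this freedom.

\begin{defn}
A lift to a cover $G'$ in the plane is \emph{faithful} if its points are pairwise
distinct, no two of its curves share a component, and a point lies on a curve
only when they are adjacent in $G'$.
\end{defn}

A \emph{coset} will mean a curve $z^d=c$ in $(\K^*)^2$, with $d\in\Z^2$
primitive.

\begin{lem}\label{move}
Let $X\subset(\K^*)^2$ be a curve that contains no coset.
\begin{enumerate}
\item For any curve $D$, there are only finitely many $c\in(\K^*)^2$ such that
$cX$ or $cX^{-1}$ shares a component with $D$.
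\item Let $N\geq5$ and let $Y$ be an irreducible component of
$\{u\in X^N:u_1\cdots u_N=1\}$. Then each $u_j$ is nonconstant on $Y$. If
$2\leq l\leq N-2$, the product of any $l$ of the $u_j$ is a dominant map from $Y$
to $(\K^*)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The stabilizer of a component of $X$ is a closed subgroup that contains no
one-dimensional subtorus. So it is finite, and the first item follows.

The fiber of the multiplication $X^2\to(\K^*)^2$ over $c$ is $X\cap cX^{-1}$. It
is finite except over finitely many $c$, where it has dimension $1$. Projecting
to the last factor and using induction, we see that for $l\geq3$ all the fibers
of $X^l\to(\K^*)^2$ have dimension at most $l-2$.

By Krull's theorem, $\dim Y\geq N-2$. The fibers of $u_j$ on $Y$ have dimension
at most $N-3$, so $u_j$ is nonconstant. The fiber over $c$ of a product of $l$
entries lies in the product of a fiber of $X^l$ and a fiber of $X^{N-l}$. Its
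dimension is at most $N-4$ for all but finitely many $c$. It is always at most
$N-3$, because $l$ and $N-l$ are not both $2$. So the image has dimension $2$.
\end{proof}

\begin{thm}\label{faithful}
Let $G$ be an incidence structure in the plane whose Newton polygons are
two-dimensional. There is an $N$, depending only on the supports and on the
characteristics of $\K$ and $k$, such that every tropical realization of $G$ has
a faithful coefficientwise lift to $G[N]$.
\end{thm}
\begin{proof}
We first exclude cosets from the lifted curves. Let $J$ be a non-collinear subset
of a support $I$. If $z^d-c$ divides a polynomial of support $J$ over $k$, it
divides each slice of the polynomial parallel to $d$. Each nonempty slice then
has at least two terms, which leaves finitely many $d$. For fixed $d$ and $c$,
the slices impose at least two independent linear conditions on the coefficients.
So the generic polynomial of support $J$ has no such factor. The roots of unity
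are Zariski dense in $k^*$ and lift to roots of unity in $\K$. Hence there are
roots of unity $(\zeta_i)_{i\in I}$ such that, for every non-collinear $J$, the
reduction of $\sum_{i\in J}\zeta_iz^i$ has no factor $z^d-c$ with $c\neq0$.

Let $\wf_C$ be a $\zeta$-normalized lift of $f_C$, and suppose that it vanishes
on a coset. Then $\mathcal{T}(f_C)$ contains a straight line. The Newton polygon
is two-dimensional, so this line passes through a vertex $w$ of the tropical
curve. By Gauss' lemma, the reduction of $\tau^{-f_C(w)}\wf_C(\tau^wz)$ has a
factor $z^d-c$ with $c\neq0$. By Lemma~\ref{normal}, it is also the reduction of
$\sum_{i\in J(w)}\zeta_iz^i$. This contradicts the choice of $\zeta$.

By Proposition~\ref{tuples}, there is an $N\geq5$, independent of the
realization, such that each $\wf_C$ has balanced $N$-tuples at all the points of
$\mathcal{T}(f_C)$. For each edge $e=(q,C)$, let $X_e$ be the curve
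$\wf_C(\tau^{w_q}z)=0$. Choose a component $Y_e\subset X_e^N$ as in
Lemma~\ref{move} that contains a balanced tuple, and put $Y=\prod_eY_e$. The
products $s(\sigma)$ of Proposition~\ref{glue} are morphisms from the irreducible
variety $Y$ to $(\K^*)^2$.

Let $(v,\sigma)$ and $(v',\sigma')$ be different vertices of $G[N]$. Since
$\partial\sigma$ determines $v$, we have $\sigma\neq\sigma'$. The quotient
$s(\sigma)/s(\sigma')$ has one factor for each $e$ with
$\sigma_e\neq\sigma'_e$, and these factors vary independently. Each factor is a
product of $l$ entries $u_{e,j}$, where $l\equiv\sigma_e-\sigma'_e$ modulo $N$
and $1\leq l\leq N-1$. By Lemma~\ref{move}(2), the factor is dominant unless
$l\equiv\pm1$, and then its image is dense in a component of $X_e^{\pm1}$. By
Lemma~\ref{move}(1), the product of two factors of the last kind is dominant. So
the quotient is never constant, and it is dominant unless
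$\sigma-\sigma'=\pm e$ for an edge $e$.

In the assignment \eqref{assign}, the coincidence of two points confines the
quotient to one value. A common component of two curves confines it to a finite
set, by Lemma~\ref{move}(1). An incidence between $(q,\sigma)$ and $(C,\sigma')$
confines it to a curve. If in this last case $\sigma-\sigma'=\pm e$, then
$q-C=\pm\partial e$. As $N>2$, the sign is $+$ and $e=(q,C)$, so the two vertices
are adjacent. Thus each of the finitely many forbidden events lies in a proper
closed subset of $Y$. By Theorem~\ref{known}(3), some point of $Y$ with unit
coordinates avoids all of them. It consists of balanced tuples, and
\eqref{assign} is the required lift.
\end{proof}

\subsection{Examples of Lifts}

\begin{exmp}
The points $a=(0,0)$ and $b=(0,1)$ lie on both of the tropical lines
$l_1=\max(0,w_1,w_2-1)$ and $l_2=\max(0,w_1,w_2-3)$. This configuration occurs in
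\cite[Section 3]{Tab}, inside a construction that has no lift. Its graph is a
$4$-cycle, so $G[2]$ is an $8$-cycle, the graph of a quadrilateral. Over the
complex Puiseux series, take the quadrilateral with consecutive vertices
\[
(1,1),\qquad(-1+t^2,\,t^{-1}),\qquad(-1,1),\qquad(1+t^2,\,t^{-1}).
\]
Its vertices tropicalize to $a,b,a,b$ and its sides to $l_1,l_2,l_1,l_2$. For two
points on $r$ lines, the lifting degree is $2^{r-1}$.
\end{exmp}

\begin{exmp}
The Fano, Pappus and Desargues structures have genus $8$, $10$ and $11$. Their
lifting degrees are $256$, $1024$ and $2048$, in every characteristic. In
particular, every tropical Fano plane is the image of a configuration over the
complex Puiseux series with three points on each line and three lines through
each point. By Theorem~\ref{faithful}, applied with a larger cover, this
configuration can be taken faithful, although the Fano plane itself has no
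faithful realization in characteristic zero.
\end{exmp}

\end{document}
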